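\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\pg}{\textnormal{\textsf{pg}}}
\newcommand{\rk}{\operatorname{rank}}

\title{Parallel Greedy Spanners via Pascal's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parallel greedy algorithm builds a $t$-spanner by repeatedly adding a matching of edges whose endpoints are currently more than $t$ apart. Haeupler, Hershkowitz and Tan used length-constrained expander decompositions to show that it adds $t^3\cdot\log^3 n\cdot n^{1+O(1/t)}$ edges. Later proofs, by path counting and by clustering, improved this to $O(k\cdot n^{1+1/k})$ for $k=\lceil t/2\rceil$.

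We prove the bound $k\cdot n^{1+1/k}$ with one short induction. Keep a counter at each vertex, and let every new edge raise the smaller of the counters at its endpoints. By Pascal's rule, a vertex whose counter is $r$ has at least $\binom{r}{k}$ vertices within distance $k$. Hence no counter exceeds $k\cdot n^{1/k}$.
\end{abstract}

\section{Introduction}

Spanners give up some accuracy in distances in exchange for having few edges.

\begin{definition}[$t$-Spanner]
A spanning subgraph $H$ of $G$ is a $t$-spanner if $d_H(u,v)\le t\cdot d_G(u,v)$ for all vertices $u$ and $v$.
\end{definition}

\noindent (Section~\ref{sec:notation} collects our notation.) The greedy algorithm of Alth\"ofer et al.~\cite{ADDJS} finds a $t$-spanner by inserting, one at a time, edges whose endpoints are too far apart.

\begin{definition}[Unspanned Edge]
An edge $\{u,v\}$ of $G$ is $t$-unspanned in a subgraph $H$ if $d_H(u,v)>t$.
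\end{definition}

\noindent Haeupler, Hershkowitz and Tan~\cite{HHT23} proposed inserting a whole matching of such edges in each round, as in Algorithm~\ref{alg:pg}.

\begin{algorithm}[H]
\caption{Parallel Greedy \cite{HHT23}}\label{alg:pg}
\begin{algorithmic}
\State \textbf{Input:} an unweighted graph $G=(V,E)$ and a stretch $t\ge 1$
\State $H\gets(V,\emptyset)$
\While{some edge of $G$ is $t$-unspanned in $H$}
\State Pick an arbitrary non-empty matching $M\subseteq E$ of edges that are $t$-unspanned in $H$
\State Add $M$ to $H$
\EndWhile
\State \Return $H$
\end{algorithmic}
\end{algorithm}

The sequential algorithm is sparse because it never creates a short cycle. That argument is not available here, since two rounds can create a $4$-cycle for any $t$. The main theorem of \cite{HHT23} is that the output nevertheless has $t^3\cdot\log^3 n\cdot n^{1+O(1/t)}$ edges, and indeed arboricity $t^3\cdot\log^3 n\cdot n^{O(1/t)}$. Its proof routes flow in a length-constrained expander.

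Two later works give elementary proofs of the stronger arboricity bound $O(k\cdot n^{1/k})$, where $k=\lceil t/2\rceil$. Bodwin, Haeupler, Hershkowitz and Tan~\cite{BHHT} count paths whose edges were inserted in increasing order. They bound the number of these paths from above with a dispersion lemma, and from below with three counting lemmas, the last of which uses random sampling. Popova and Tzalik~\cite{PT26} give the simplest proof we know of. They call a vertex $\ell$-clustered if its ball of radius $j$ has at least $n^{j/k}$ vertices for all $j\le\ell$, and they account for the inserted edges level by level, through the progress of their endpoints towards being clustered.

\subsection{Our Results}

We give a simpler proof, which also makes the constant explicit. Throughout, $k:=\lceil t/2\rceil$.

\begin{theorem}\label{thm:main}
On every $n$-vertex graph, Algorithm~\ref{alg:pg} returns a $t$-spanner with at most
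\[
k\cdot n^{1+1/k}\;\le\; t\cdot n^{1+2/t}
\]
edges. If $t>2\log_2 n$, then the spanner has at most $n\log_2 n$ edges.
\end{theorem}

\noindent This implies the main theorem of \cite{HHT23} for all $t$. We also show that the output has arboricity at most $k\cdot n^{1/k}$ (Theorem~\ref{thm:arb}). Asymptotically, these are the bounds of \cite{BHHT,PT26}; our contribution is the proof.

\paragraph*{Analysis Overview.}
Give each vertex a \emph{rank}, initially $0$. Each inserted edge raises the smaller rank at its endpoints by one, or both ranks if they are equal. The number of edges is then at most the sum of the ranks.

We claim that a vertex of rank $r$ has at least $\binom{r}{j}$ vertices within distance $j$, for every $j\le k$. Suppose that the edge $\{u,v\}$ raises the rank of $u$ from $r$ to $r+1$, so that $v$ has rank at least $r$. The radius-$j$ ball of $u$ absorbs the radius-$(j-1)$ ball of $v$. These two balls were disjoint because the edge was unspanned, so the new ball has at least
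\[
\binom{r}{j}+\binom{r}{j-1}=\binom{r+1}{j}
\]
vertices. Thus every rank $r$ satisfies $\binom{r}{k}\le n$, which gives $r\le k\cdot n^{1/k}$. This is the entire argument.

\paragraph*{Applications and Additional Related Work.}
The closest earlier proof is that of \cite{PT26}. The idea of tracking ball sizes is theirs, and the observation that an unspanned edge merges two disjoint balls is their neighborhood exchange lemma. What we remove is the clustering built on top of that observation. There are no size thresholds, no levels, no choice of a radius to which an edge is charged, and no count of the edges spent on each level. The ranks are defined without reference to distances, $t$ or $n$, and one inequality handles all radii together.

The ranks are inspired by union by rank~\cite{TvL84} and by the greedy rule for balanced allocation on graphs (see, e.g., \cite{KP06}). Our invariant is the familiar count of the nodes at each depth of a binomial tree~\cite{Vui78}. Before \cite{BHHT,PT26}, a bound of $O(k)^k\cdot n^{1+1/k}$ followed from work of Bodwin, Haeupler and Parter~\cite{BHP24} on fault-tolerant spanners. Arboricity bounds for parallel greedy are used in \cite{HHT24,BHHT} to control the sparsity of a union of length-constrained cuts.

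\section{Notation and Conventions}\label{sec:notation}

\paragraph*{Graphs.}
Graphs are simple, undirected and unweighted, with $n$ vertices. We write $d_G$ for distance in $G$, which is infinite between different components. Rounding $t$ down does not change the algorithm, so we take $t\ge1$ to be an integer. The only property of $k$ used in the induction is $2k-1\le t$.

\paragraph*{Arboricity.}
The arboricity of a graph is the least number of forests into which its edges can be partitioned.

\paragraph*{Binomial Coefficients.}
For integers $r,j\ge0$, let $\binom{r}{\le j}:=\binom{r}{0}+\dots+\binom{r}{j}$ be the number of subsets of size at most $j$ of an $r$-element set. It is non-decreasing in $r$, and it equals $1$ if $r=0$ or $j=0$. For $j\ge 1$ it obeys Pascal's rule
\[
\binom{r}{\le j}+\binom{r}{\le j-1}=\binom{r+1}{\le j}.
\]
We use these sums in place of the single coefficients in the overview, since they give a sharper bound with the same proof.

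\section{Large Balls Around High Rank Vertices}\label{sec:rank}

In this section we define ranks and bound them. As in \cite{HHT23}, we work with the class of graphs that the algorithm can build.

\begin{definition}[$t$-\pg\ Graphs \cite{HHT23}]
Let $M_1,\dots,M_L$ be matchings on $V$, and let $H_i:=(V,M_1\cup\dots\cup M_i)$. The graph $H_L$ is $t$-\pg\ if $d_{H_{i-1}}(u,v)>t$ for every $i\ge 1$ and every $\{u,v\}\in M_i$.
\end{definition}

\noindent Fix such a graph together with its matchings, which are necessarily disjoint. Let $B_i(u,j)$ be the set of vertices at distance at most $j$ from $u$ in $H_i$.

\begin{definition}[Rank]
Every vertex $u$ has $\rk_0(u):=0$. For $i\ge1$, let $\rk_i(u):=\rk_{i-1}(u)+1$ if $M_i$ matches $u$ to a vertex $v$ with $\rk_{i-1}(v)\ge\rk_{i-1}(u)$. Otherwise, let $\rk_i(u):=\rk_{i-1}(u)$.
\end{definition}

\begin{lemma}\label{lem:ball}
For every vertex $u$, every $0\le i\le L$ and every $0\le j\le k$,
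\[
|B_i(u,j)|\ge\binom{\rk_i(u)}{\le j}.
\]
\end{lemma}

\begin{proof}
We induct on $i$. If $i=0$ or $j=0$, then both sides equal $1$, so let $i,j\ge1$. If round $i$ leaves the rank of $u$ unchanged, then we are done because balls only grow.

Otherwise, the rank of $u$ goes from some $r$ to $r+1$, and there is an edge $\{u,v\}\in M_i$ with $\rk_{i-1}(v)\ge r$. The balls $B_{i-1}(u,j)$ and $B_{i-1}(v,j-1)$ are disjoint, since a common vertex would give $d_{H_{i-1}}(u,v)\le 2j-1\le t$. Both lie in $B_i(u,j)$, since $\{u,v\}$ is an edge of $H_i$. By induction and Pascal's rule,
\[
|B_i(u,j)|\ge|B_{i-1}(u,j)|+|B_{i-1}(v,j-1)|\ge\binom{r}{\le j}+\binom{r}{\le j-1}=\binom{r+1}{\le j}.\qedhere
\]
\end{proof}

Let $R:=\max_u\rk_L(u)$ be the largest final rank.

\begin{corollary}\label{cor:rank}
We have $R\le k\cdot n^{1/k}$. If $t>2\log_2 n$, then $R\le\log_2 n$.
\end{corollary}

\begin{proof}
A ball has at most $n$ vertices, so Lemma~\ref{lem:ball} gives
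\begin{equation}\label{eq:hamming}
\binom{R}{\le k}\le n.
\end{equation}
Either $R<k$, or $(R/k)^k\le\binom{R}{k}\le n$. In both cases $R\le k\cdot n^{1/k}$. If $t>2\log_2 n$, then $2^{\min(R,k)}\le\binom{R}{\le k}\le n<2^k$. So the minimum is $R$, and $2^R\le n$.
\end{proof}

\section{Forests from Ranks in Parallel Greedy Graphs}\label{sec:arb}

The ranks also split the edges into forests. This gives the arboricity form of the result, and is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:arb}
An $n$-vertex $t$-\pg\ graph has arboricity at most $R\le k\cdot n^{1/k}$.
\end{theorem}

\begin{proof}
Give the edge $\{u,v\}\in M_i$ the color $\min(\rk_{i-1}(u),\rk_{i-1}(v))$. Once an edge of color $c$ has been inserted, both of its endpoints have rank greater than $c$. In particular, all colors lie in $\{0,\dots,R-1\}$.

Suppose that some cycle has only edges of color $c$, and let $\{u,v\}\in M_i$ be an edge of the cycle with $i$ largest. Since $M_i$ is a matching, the other cycle edges at $u$ and at $v$ come from earlier rounds. So $u$ and $v$ both have rank greater than $c$ before round $i$, and $\{u,v\}$ cannot have color $c$. This contradiction shows that each color class is a forest.
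\end{proof}

\section{Size of the Parallel Greedy Spanner (Theorem~\ref{thm:main} Proof)}

It remains to add up the ranks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each round adds a new edge, so the algorithm halts. At that point $d_H(u,v)\le t$ for every edge $\{u,v\}$ of $G$. Applying this to each edge of a shortest path of $G$ shows that $H$ is a $t$-spanner.

The chosen matchings show that $H$ is $t$-\pg. Every edge raises the rank of at least one of its endpoints, and the edges of one round have no endpoints in common. Therefore
\[
|E(H)|\le\sum_{u\in V}\rk_L(u)\le n\cdot R,
\]
and Corollary~\ref{cor:rank} gives both bounds.
\end{proof}

\section{Conclusion and Future Directions}

We have bounded the size and arboricity of parallel greedy spanners using one counter per vertex and Pascal's rule.

Linear codes explain why binomial coefficients appear, and they show that there is little room for improvement. Let $g_1,\dots,g_L\in\mathbb{F}_2^{\ell}$ be vectors of which any $2k$ or fewer are linearly independent, and let $M_i$ match each $x\in\mathbb{F}_2^{\ell}$ with $x+g_i$. These matchings form a $(2k-1)$-\pg\ graph, because a path of at most $2k-1$ edges from $x$ to $x+g_i$ in $H_{i-1}$ would give a dependency among at most $2k$ of the vectors. Every rank rises in every round, so $R=L$ and \eqref{eq:hamming} is exactly the Hamming bound for binary linear codes~\cite{MS77}.

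Two choices of vectors are instructive. The unit vectors give the hypercube example of \cite{HHT23}, which is $t$-\pg\ for every $t$. It satisfies Lemma~\ref{lem:ball} with equality and has $\frac12 n\log_2 n$ edges, so for $t>2\log_2 n$ Theorem~\ref{thm:main} is tight up to a factor of $2$. Next, let $q$ be a power of $2$. By the BCH bound~\cite{MS77}, any $2k$ or fewer of the vectors $(a,a^3,\dots,a^{2k-1})\in\mathbb{F}_q^k$ with $a\ne0$ are linearly independent over $\mathbb{F}_2$. These vectors give $n=q^k$ vertices and $\frac12 n(n^{1/k}-1)$ edges, so the exponent in Theorem~\ref{thm:main} is optimal for every odd $t$. We leave open the correct factor in front of $n^{1+1/k}$ when $k$ is much smaller than $\log n$.

\end{document}
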